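\documentclass{elsarticle}
\usepackage{amssymb,amsmath}

\newcommand{\ent}{\mathrel{{\mathrel|\joinrel\sim}}}
\newcommand{\rf}{\mathit{rank}}
\newcommand{\MP}{\mathcal{MP}}
\newcommand{\LC}{\mathcal{LC}}
\newcommand{\RC}{\mathcal{RC}}
\newcommand{\MR}{\mathcal{MR}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\FR}{\mathcal{F}^{\mathbf{R}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newdefinition{definition}{Definition}
\newdefinition{example}{Example}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{Exact characterizations of the multipreference closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giordano and Gliozzi proved that the multipreference closure (MP-closure, also known as system W) of a finite conditional knowledge base is a preferential consequence relation lying between Minimal Relevant Closure and lexicographic closure. We show that it is determined by postulates. Among the preferential inference operators satisfying syntax splitting and a locality postulate, the MP-closure is the weakest, and the only one that ignores repeated defaults. In the same class, the lexicographic closure is the only rational operator and the strongest language independent one. We also recover the MP-closure exactly from each of its two known bounds, extend its semantic characterization to infinite knowledge bases, and answer the question of Giordano and Gliozzi on the rationality of the multipreference semantics.
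\end{abstract}

\begin{keyword}
Nonmonotonic Reasoning \sep Preferential semantics \sep Rational Closure \sep System W \sep Syntax splitting
\end{keyword}

\end{frontmatter}

\section{Introduction}

The postulates of Kraus, Lehmann and Magidor \cite{KLM90} describe how a set of plausible conclusions should behave, but leave open which such set is to be drawn from a given knowledge base. The rational closure \cite{LM92}, which corresponds to Pearl's system Z \cite{Pearl90}, is one answer. Under it, a class that is exceptional in one respect loses all the default properties of its superclasses. Several refinements avoid this by comparing sets of defaults rank by rank, among them the lexicographic closure \cite{BCDLP93,Lehmann95}, the Relevant Closure \cite{CMMN14} and the MP-closure \cite{GG21}.

For finite knowledge bases, Giordano and Gliozzi \cite{GG21} characterized the MP-closure by preferential models. They concluded that it is a preferential consequence relation, and they placed it above the Minimal Relevant Closure and below the lexicographic closure. Komo and Beierle \cite{KB20} reached the same relation under the name of system W (see \cite{HB22a,HBKM23} for the equivalence). It has since been shown to satisfy syntax splitting \cite{HB22b}, as the lexicographic closure does \cite{HKM22}. These results list properties that the MP-closure has. They do not show that the properties single it out.

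In this paper we prove a converse. We consider all the operators that map knowledge bases to preferential consequence relations and satisfy two postulates. The first is syntax splitting \cite{KBB20}. The second, which we call Locality, says that the conclusions from a premise $A$ depend only on the ranks of the defaults and on where they are violated among the models of $A$. No ordering of valuations is assumed, nor any priority of higher ranks over lower ones. Our main result (Theorem \ref{thm:main}) is that every such operator contains the MP-closure, and that it equals the MP-closure precisely when repeating a default has no effect. Moreover, it equals the lexicographic closure as soon as it satisfies Negation Rationality, a weak consequence of Rational Monotonicity. It is contained in the lexicographic closure as soon as it is language independent. To our knowledge, neither closure had been characterized by postulates before. Locality mentions the ranks of the rational closure, and we show that it cannot be replaced by the more usual requirement of extending the rational closure.

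Three further results strengthen those of \cite{GG21}. First, both bounds are exact: the MP-closure is the least preferential relation containing the Minimal Relevant Closure, and it is the part of the lexicographic closure that survives all repetitions of defaults. Second, the semantic characterization holds for infinite knowledge bases. The closure remains preferential as long as no formula has a transfinite rank, it can fail to be so at rank $\omega$, and a modified construction is preferential for every knowledge base. Third, we settle the question, left open in \cite{GG21}, of whether the multipreference semantics is rational and can be computed by iteration.

Section \ref{sec:prelim} fixes the definitions, and Section \ref{sec:bounds} proves that the two bounds are exact. Section \ref{sec:axioms} contains the axiomatic characterization. Infinite knowledge bases are treated in Section \ref{sec:infinite}, and the multipreference semantics and other related work in Section \ref{sec:related}.

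\section{The rational closure and its refinements}\label{sec:prelim}

We work in the propositional language over a countably infinite set of atoms. A \emph{default}, or \emph{conditional}, is an expression $d=A\ent B$, and $\tilde d$ is the formula $A\rightarrow B$. For a set $D$ of defaults, $\tilde D=\{\tilde d\mid d\in D\}$. A \emph{knowledge base} is a set of defaults, finite except in Section \ref{sec:infinite}. Defaults are syntactic objects. Two defaults with equivalent antecedents and equivalent consequents are \emph{copies} of each other, and any number of distinct copies can be made by conjoining $\top$.

A \emph{preferential consequence relation} is a set of conditionals closed under Reflexivity, Left Logical Equivalence, Right Weakening, And, and the rules
\begin{quote}
\emph{(Or)} if $A\ent B$ and $E\ent B$, then $A\vee E\ent B$;\\
\emph{(Cautious Monotonicity)} if $A\ent E$ and $A\ent B$, then $A\wedge E\ent B$.
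\end{quote}
These are exactly the relations defined by smooth preferential models, and they also satisfy Cut: if $A\ent E$ and $A\wedge E\ent B$, then $A\ent B$ \cite{KLM90}. Such a relation is \emph{rational} if it satisfies the first of the following rules, which implies the second \cite{LM92}:
\begin{quote}
\emph{(Rational Monotonicity)} if $A\ent B$, then $A\ent\neg E$ or $A\wedge E\ent B$;\\
\emph{(Negation Rationality)} if $A\ent B$, then $A\wedge E\ent B$ or $A\wedge\neg E\ent B$.
\end{quote}

Given $K$, let $C_0=K$ and $C_{i+1}=\{A\ent B\in C_i\mid \tilde C_i\models\neg A\}$. The \emph{rank} of a formula $A$ is the least $i$ such that $A$ is consistent with $\tilde C_i$, and is $\infty$ if there is none. The rank of a default is that of its antecedent. Thus $C_i$ consists of the defaults of rank at least $i$, and the sequence stabilizes at the set $K_\infty$ of defaults of rank $\infty$. We call $K$ \emph{satisfiable} if $\tilde K$ is consistent; otherwise all ranks are $\infty$. The \emph{rational closure} $\RC(K)$ contains $A\ent B$ iff $\rf(A)=\infty$ or $\tilde C_{\rf(A)}\cup\{A\}\models B$.

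\begin{definition}[Seriousness orderings]\label{def:order}
For $D,D'\subseteq K$, let $D\prec D'$ iff $D\cap C_i\subsetneq D'\cap C_i$ for some $i$. Equivalently, at the highest rank where the two sets differ, the defaults of $D$ form a proper subset of those of $D'$. Let $D\prec_{lex}D'$ iff, at the highest rank where the two sets have different numbers of defaults, $D$ has fewer.
\end{definition}

\begin{definition}[The three refinements]
Let $A$ have finite rank. An \emph{MP-basis} for $A$ is a set that is $\prec$-maximal among the $D\subseteq K$ with $\tilde D\cup\{A\}$ consistent. The \emph{MP-closure} $\MP(K)$ contains $A\ent B$ iff $\tilde D\cup\{A\}\models B$ for each MP-basis $D$. The \emph{lexicographic closure} $\LC(K)$ is defined in the same way from $\prec_{lex}$.

An \emph{$A$-justification} is a minimal $J\subseteq K$ with $\tilde J\cup\{A\}$ inconsistent. A default is \emph{retained} for $A$ unless it belongs to some $A$-justification and has the lowest rank in it. The \emph{Minimal Relevant Closure} $\MR(K)$ contains $A\ent B$ iff $\tilde R\cup\{A\}\models B$, where $R$ is the set of retained defaults.

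If $\rf(A)=\infty$, all three closures contain $A\ent B$ for every $B$.
\end{definition}
This description of $\MR(K)$ is the propositional one of \cite[Section 6.2]{GG21}. The convention for rank $\infty$ gives the variant of $\LC$ described in \cite[Section 6]{Lehmann95}.

For a finite set $\Sigma$ of atoms, a \emph{$\Sigma$-world} is a valuation of $\Sigma$, which we identify with the corresponding conjunction of literals. We omit $\Sigma$ when it is any finite set containing the atoms under discussion. Let $V(x)$ be the set of defaults $d\in K$ \emph{violated} by $x$, that is, with $x\not\models\tilde d$. The world $x$ is \emph{feasible} if $V(x)\cap K_\infty=\emptyset$. A formula has finite rank iff it has a feasible model. On feasible worlds, let $x<_Ky$ iff $V(x)\prec V(y)$, and $x<^{lex}_Ky$ iff $V(x)\prec_{lex}V(y)$. Our starting point is the following.

\begin{theorem}[\cite{GG21,Lehmann95}]\label{thm:known}
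$A\ent B\in\MP(K)$ iff $B$ holds in every $<_K$-minimal feasible model of $A$. The same is true of $\LC(K)$ and $<^{lex}_K$. The relation $\MP(K)$ is preferential, $\LC(K)$ is rational, and $K\subseteq\RC(K)\subseteq\MP(K)\subseteq\LC(K)$.
\end{theorem}

\section{From Relevant Closure to lexicographic closure}\label{sec:bounds}

We first give one way of bounding the MP-closure from below and one from above. Both will be used again in Section \ref{sec:axioms}.

\begin{proposition}\label{prop:pairs}
Let $P\supseteq K$ be a preferential consequence relation that contains $x\vee y\ent x$ whenever $x<_Ky$. Then $\MP(K)\subseteq P$.
\end{proposition}
\begin{proof}
Take a preferential model defining $P$, and let $F$ be the disjunction of the antecedents of $K_\infty$. A minimal $F$-state is minimal for each of these antecedents that it satisfies, so it satisfies $\tilde K_\infty$. As $\tilde K_\infty\models\neg F$, smoothness shows that no state satisfies $F$. Hence $y\ent\bot\in P$ for every infeasible $y$.

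Let $A\ent B\in\MP(K)$, and let $y$ be a world satisfying $A\wedge\neg B$. If $y$ is infeasible, put $E=y$. Otherwise Theorem \ref{thm:known} gives a model $x$ of $A$ with $x<_Ky$, and we put $E=x\vee y$. In both cases $y\models E\models A$ and $E\ent\neg y\in P$. Since $A\wedge\neg E\models\neg y$, the rule Or gives $A\ent\neg y\in P$. Conjoining these conditionals for all such $y$ with $A\ent A$, we get $A\ent B\in P$.
\hfill$\Box$
\end{proof}

A \emph{repetition} of $K$ is a knowledge base obtained by adding copies of defaults of $K$. This changes neither the ranks nor $<_K$, so it leaves the MP-closure unchanged. For a world $y$, let $K^y$ be the repetition that adds $|K|$ copies of each default not violated by $y$.

\begin{proposition}\label{prop:weights}
Let $y$ be a $<_K$-minimal feasible model of $A$. The $<^{lex}_{K^y}$-minimal feasible models of $A$ are exactly those that violate the same defaults as $y$.
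\end{proposition}
\begin{proof}
Let $x$ be a feasible model of $A$ with $V(x)\neq V(y)$, and let $i$ be the highest rank where these sets differ. Since $x\not<_Ky$, some default of rank $i$ is violated by $x$ and not by $y$. In $K^y$, therefore, $x$ violates more than $|K|$ defaults of rank $i$, while $y$ violates at most $|K|$. Above rank $i$ they violate the same defaults. So $y<^{lex}_{K^y}x$, and the claim follows.
\hfill$\Box$
\end{proof}

\begin{theorem}[Exact bounds]\label{thm:bounds}
For every knowledge base $K$:
\begin{itemize}
\item[(a)] $\MP(K)$ is the least preferential consequence relation containing $\MR(K)$;
\item[(b)] $\MP(K)$ is the intersection of the $\LC(K')$, over all repetitions $K'$ of $K$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) The inclusion $\MR(K)\subseteq\MP(K)$ is proved in \cite{GG21}; here is a short argument. Suppose an MP-basis $D$ for $A$ omits a default $d$ of rank $i$. As $D\cap C_i$ is a maximal subset of $C_i$ consistent with $A$, the set $(D\cap C_i)\cup\{d\}$ includes an $A$-justification containing $d$. There $d$ has the lowest rank. So every basis contains all retained defaults.

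It remains to check that $\MR(K)$ contains the conditionals required in Proposition \ref{prop:pairs}. If $d=A\ent B\in K$ has finite rank $i$, then no $A$-justification lies within $C_i$, so $d$ is retained for $A$. Hence $K\subseteq\MR(K)$.

Now let $x<_Ky$. Let $i$ be the highest rank where $V(x)$ and $V(y)$ differ, and pick $e\in V(y)\setminus V(x)$ of rank $i$. Suppose $e$ has the lowest rank in an $(x\vee y)$-justification $J$. Then $J\subseteq C_i$, and $x$ violates some $d\in J$, with $d\ne e$. As $V(x)\cap C_i\subseteq V(y)$, the world $y$ violates $d$ too. So $\tilde d$ alone is inconsistent with $x\vee y$, against the minimality of $J$. Thus $e$ is retained for $x\vee y$, and $x\vee y\ent x\in\MR(K)$.

(b) For each repetition, $\MP(K)=\MP(K')\subseteq\LC(K')$. If $A\ent B\notin\MP(K)$, some $<_K$-minimal feasible model $y$ of $A$ falsifies $B$. Then $A\ent B\notin\LC(K^y)$ by Proposition \ref{prop:weights}.
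\hfill$\Box$
\end{proof}

\begin{corollary}\label{cor:unique}
$\MP$ is the only map that is invariant under repetitions and sends each $K$ to a preferential consequence relation between $\MR(K)$ and $\LC(K)$.
\end{corollary}

\begin{example}\label{ex:student}
Let $K$ contain two defaults, both of rank $0$:
\begin{quote}
1. $\mathit{Student\ent Young\wedge\neg Pay\_Taxes}$\\
2. $\mathit{Employee\ent Busy\wedge Pay\_Taxes}$
\end{quote}
Let $A=\mathit{Student\wedge Employee}$. Neither default is retained for $A$, so $\MR(K)$ does not contain $A\ent\mathit{Young\vee Busy}$. It does contain $A\wedge\mathit{Pay\_Taxes}\ent\mathit{Busy}$ and $A\wedge\neg\mathit{Pay\_Taxes}\ent\mathit{Young}$. Reasoning by cases then yields $A\ent\mathit{Young\vee Busy}$, which is in $\MP(K)$. With a copy of default 1 added, the lexicographic closure concludes $\mathit{Young}$ from $A$; with a copy of default 2, it concludes $\mathit{Busy}$ instead. The MP-closure draws neither conclusion.
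\end{example}

\section{An axiomatic characterization of the MP-closure}\label{sec:axioms}

Corollary \ref{cor:unique} identifies the MP-closure by reference to two other constructions. We now replace both of them by postulates.

\subsection{The postulates}

\begin{definition}[Inference operator]
An \emph{inference operator} $\I$ assigns to each knowledge base $K$ a preferential consequence relation $\I(K)\supseteq K$, in such a way that $A\ent B\in\I(\emptyset)$ iff $A\models B$.
\end{definition}
These are the inductive inference operators of Kern-Isberner et al.\ \cite{KBB20} whose values are preferential. We consider four postulates.
\begin{description}
\item[Splitting.] Suppose that no atom of $K'$ or $E$ occurs in $K$, $A$ or $B$, and that $E$ has finite rank in $K'$. Then $A\ent B\in\I(K)$ iff $A\wedge E\ent B\in\I(K\cup K')$.
\item[Locality.] Suppose that $d\mapsto d'$ is a rank-preserving bijection from $K$ to $K'$, and that $A\models\tilde d\leftrightarrow\tilde d'$ for all $d\in K$. Then $\I(K)$ and $\I(K')$ contain the same conditionals with antecedent $A$.
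\item[Repetition.] If $K'$ is a repetition of $K$, then $\I(K')=\I(K)$.
\item[Language Independence.] Let $\sigma$ be a permutation of the $\Sigma$-worlds. Replace each formula of $K$, $A$, $B$ (all over $\Sigma$) by a formula over $\Sigma$ whose models are the $\sigma$-images of its models, keeping distinct defaults distinct. If $K'$, $A'$, $B'$ is the result, then $A\ent B\in\I(K)$ iff $A'\ent B'\in\I(K')$.
\end{description}
Splitting combines the postulates (Rel) and (Ind) of \cite{KBB20}, adapted to allow infeasible worlds. The last two postulates are variants of invariance properties studied by Heyninck et al.\ \cite{HBMS25}. Locality is a form of independence of irrelevant alternatives: once the ranks are fixed, what the defaults say outside $A$ has no bearing on the conclusions from $A$. It holds for all four closures of Section \ref{sec:prelim}, since each of them tests sets of defaults only in conjunction with $A$.

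We will use the following observation. If $K$ and $K'$ are satisfiable and share no atoms, then each default keeps its rank in $K\cup K'$. Indeed, a consistent set of formulas over other atoms does not affect the tests $\tilde C_i\models\neg A$, so by induction each $C_i$ for $K\cup K'$ is the union of those for $K$ and $K'$.

\begin{proposition}\label{prop:sound}
$\MP$ and $\LC$ are inference operators satisfying Splitting, Locality and Language Independence. Moreover, $\MP$ satisfies Repetition.
\end{proposition}
\begin{proof}
Only Splitting is not immediate from Theorem \ref{thm:known} and the remarks above. It is proved in \cite{HB22b,HKM22}; we give an argument that allows rank $\infty$. If $A$ has rank $\infty$ in $K$, then so does $A\wedge E$ in $K\cup K'$, and both sides hold. Otherwise ranks are preserved, and the feasible models of $A\wedge E$ are the pairs $(x,u)$ of a feasible model of $A$ and a feasible model of $E$. For either ordering, $x'<x$ implies $(x',u)<(x,u)$, while $(x',u')<(x,u)$ implies $x'<x$ or $u'<u$. So the first components of the minimal pairs are exactly the minimal feasible models of $A$.
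\hfill$\Box$
\end{proof}

\begin{theorem}[Axiomatic characterization]\label{thm:main}
Let $\I$ be an inference operator satisfying Splitting and Locality.
\begin{itemize}
\item[(a)] $\MP(K)\subseteq\I(K)$ for all $K$.
\item[(b)] $\I=\MP$ iff $\I$ satisfies Repetition.
\item[(c)] $\I=\LC$ iff every $\I(K)$ satisfies Negation Rationality, iff every $\I(K)$ is rational.
\item[(d)] If $\I$ satisfies Language Independence, then $\I(K)\subseteq\LC(K)$ for all $K$.
\end{itemize}
\end{theorem}

In the next two subsections, $\I$ is an operator as in the theorem. The proofs introduce defaults of rank $\infty$ only when such defaults are already present. The theorem therefore also holds for operators defined only on knowledge bases with $K_\infty=\emptyset$.

\subsection{The MP-closure as a lower bound}

We need a way of building defaults with prescribed ranks and prescribed violations. Let $m$ be at least as large as all the finite ranks in use, and let $\Gamma$ be a sufficiently large finite set of new atoms. Choose distinct $\Gamma$-worlds $T_0,\dots,T_m$, and a consistent formula $G$ over $\Gamma$ that is false in all of them. Put $T_\infty=\bot$. For $i<m$, for $r\in\{0,\dots,m,\infty\}$ and for any formula $F$, define
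\[
s_i \;=\; T_i\vee T_{i+1}\ent T_i,\qquad\qquad [r,F]\;=\;T_r\vee(G\wedge F)\ent T_r ,
\]
and let $\Lambda=\{s_0,\dots,s_{m-1}\}$. The default $s_i$ is violated exactly where $T_{i+1}$ holds, and $[r,F]$ exactly where $G\wedge F$ holds. In particular $G\models\tilde\Lambda$. When a construction lists a default several times, distinct copies are meant.

\begin{lemma}\label{lem:ladder}
Let $H$ consist of $\Lambda$, some defaults $[r,F]$, and possibly other defaults that are violated only by models of $G$. Then $H$ is satisfiable, $s_i$ has rank $i$, and $[r,F]$ has rank $r$.
\end{lemma}
\begin{proof}
We have $T_0\models\tilde H$. Say that $s_r$ and $[r,F]$ have \emph{index} $r$. We show by induction on $i$ that such a default is in $C_i$ iff its index is at least $i$. Assume this for $i$. A model of $T_i$ can violate only $s_{i-1}$, which is not in $C_i$. So the defaults of index $i$ are not in $C_{i+1}$. For a default of index $r>i$, each model of its antecedent either violates the default itself, or satisfies $T_r$ and so violates $s_{r-1}\in C_i$. Hence the default is in $C_{i+1}$.
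\hfill$\Box$
\end{proof}

Say that $A$ \emph{decides} $d$ if $A\models\tilde d$ or $A\models\neg\tilde d$. The two postulates together allow decided defaults to be disregarded.

\begin{lemma}\label{lem:cancel}
Let $A$ have finite rank in both $K$ and $K'$. Suppose there is a rank-preserving bijection $d\mapsto d'$ between the defaults of $K$ not decided by $A$ and the defaults of $K'$ not decided by $A$, with $A\models\tilde d\leftrightarrow\tilde d'$. Then $\I(K)$ and $\I(K')$ contain the same conditionals with antecedent $A$.
\end{lemma}
\begin{proof}
Fix $B$, and choose $\Gamma$ disjoint from the atoms of $K,K',A,B$. Let $H$ consist of $\Lambda$ and one default for each $d\in K'$ decided by $A$: this is $[\rf(d),\bot]$ if $A\models\tilde d$, and $[\rf(d),\top]$ if $A\models\neg\tilde d$. Build $H'$ in the same way from $K$. As $A$ has finite rank, $[\infty,\top]$ never occurs. So $G$ has finite rank in $H$ and in $H'$. By Splitting, it suffices to show that
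\[
A\wedge G\ent B\in\I(K\cup H)\quad\mbox{iff}\quad A\wedge G\ent B\in\I(K'\cup H').
\]
Extend the given bijection to one from $K\cup H$ to $K'\cup H'$. Send $\Lambda$ to itself, pair the decided defaults of $K$ with their counterparts in $H'$, and pair those of $K'$ with their counterparts in $H$. Ranks are preserved, and corresponding defaults have equivalent material forms under $A\wedge G$. So Locality applies.
\hfill$\Box$
\end{proof}

Taking $K'=\emptyset$, we obtain the following.

\begin{corollary}\label{cor:decided}
If $A$ has finite rank in $K$ and decides every default of $K$, then $A\ent B\in\I(K)$ iff $A\models B$.
\end{corollary}

\begin{proof}[of Theorem \ref{thm:main}(a)]
By Proposition \ref{prop:pairs}, it suffices to show that $x\vee y\ent x\in\I(K)$ whenever $x<_Ky$. Let $i$ be the highest rank where $V(x)$ and $V(y)$ differ, and pick $e\in V(y)\setminus V(x)$ of rank $i$. All defaults in $V(x)\setminus V(y)$ have rank less than $i$. Put $A=(x\vee y)\wedge G$, and let $H$ consist of $\Lambda$ and the following defaults:
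\begin{itemize}
\item[-] $[\rf(d),x]$ for each $d\in V(x)\setminus V(y)$;
\item[-] $[\rf(d),y]$ for each $d\in V(y)\setminus V(x)$ other than $e$;
\item[-] $[i-1,\top]$, if $i>0$;
\item[-] the default $e^*=A\ent x$, which is violated exactly where $y\wedge G$ holds.
\end{itemize}
Lemma \ref{lem:ladder} gives the ranks of all of these except $e^*$. A model of $A$ that does not violate $e^*$ satisfies $x\wedge G$. It therefore violates only defaults of rank less than $i$, including one of rank $i-1$ if $i>0$. Hence $e^*$, and so $A$, has rank $i$ in $H$.

The defaults of $K$ not decided by $A$ are those violated by exactly one of $x$ and $y$. They correspond, as required in Lemma \ref{lem:cancel}, to the defaults of $H$ in the first, second and fourth items, with $e\mapsto e^*$. The formula $A$ decides the rest of $H$. Since $A\ent x\in H\subseteq\I(H)$, the lemma gives $A\ent x\in\I(K)$. By Splitting with $K'=\emptyset$ and $E=G$, we get $x\vee y\ent x\in\I(K)$.
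\hfill$\Box$
\end{proof}

\subsection{The lexicographic closure as an upper bound}

By part (a), the relations $\I(K)$, $\MP(K)$ and $\LC(K)$ all contain $A\ent\bigwedge\tilde K_\infty$, and they all contain $A\ent\bot$ if $\rf(A)=\infty$. By Cautious Monotonicity and Cut, we may replace $A$ by $A\wedge\bigwedge\tilde K_\infty$ in comparing them. So we fix $K$, $A$ and $B$ over $\Sigma$, where $A$ is consistent and all its models are feasible.

Let $Y$ be the disjunction of the $<^{lex}_K$-minimal $\Sigma$-worlds satisfying $A$. Thus $A\ent B\in\LC(K)$ iff $Y\models B$. Any two models of $Y$ violate the same number of defaults of each rank.

The idea is to place side by side one copy of the problem for each way of permuting the defaults within their ranks. In the enlarged problem, a comparison by cardinality becomes a comparison by inclusion, to which part (a) applies.

Let $\Pi$ be the group of rank-preserving permutations of $K$. Choose distinct $\Gamma$-worlds $G_\pi$, for $\pi\in\Pi$, different from the $T_i$, and let $G=\bigvee_\pi G_\pi$. For $d\in K$ put
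\[
h_d=\Big[\,\rf(d),\ \bigvee_{\pi\in\Pi}\big(G_\pi\wedge\neg\widetilde{\pi^{-1}(d)}\big)\Big],
\qquad H=\Lambda\cup\{h_d\mid d\in K\}.
\]
By Lemma \ref{lem:ladder}, $h_d$ has the same rank as $d$. For a $\Sigma$-world $x$,
\begin{equation}\label{eq:viol}
x\wedge G_\pi\ \mbox{ violates exactly the defaults } h_d \mbox{ with } d\in\pi V(x).
\end{equation}
Here and below, $V$ refers to $K$. All models of $A\wedge G$ are feasible for $H$.

\begin{lemma}\label{lem:sym}
\begin{itemize}
\item[(i)] For each $\pi\in\Pi$ and each $F$ over $\Sigma$, $A\ent F\in\I(K)$ iff $A\wedge G_\pi\ent F\in\I(H)$.
\item[(ii)] $A\wedge G\ent Y\in\I(H)$.
\item[(iii)] If $A\ent B\in\I(K)$, then $Y\wedge G\ent B\in\I(H)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By Splitting, $A\ent F\in\I(K)$ iff $A\wedge G_\pi\ent F\in\I(K)$. Now apply Lemma \ref{lem:cancel} to the antecedent $A\wedge G_\pi$. This formula decides $\Lambda$, and by (\ref{eq:viol}) the map $d\mapsto h_{\pi(d)}$ restricts to the required bijection.

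(ii) Let $x\models A\wedge\neg Y$ and $\pi\in\Pi$, and take any $y\models Y$. Since $y<^{lex}_Kx$, there is a rank $i$ at which $y$ violates fewer defaults than $x$, the numbers being equal at each higher rank. So there is $\rho\in\Pi$ with $\rho V(y)\cap C_i\subsetneq\pi V(x)\cap C_i$. By (\ref{eq:viol}), $y\wedge G_\rho<_Hx\wedge G_\pi$. Thus every $<_H$-minimal model of $A\wedge G$ satisfies $Y$. Hence $A\wedge G\ent Y$ is in $\MP(H)$, and in $\I(H)$ by part (a).

(iii) By (i) and Or, $A\wedge G\ent B\in\I(H)$. Now use (ii), Cautious Monotonicity and $Y\models A$.
\hfill$\Box$
\end{proof}

\begin{lemma}\label{lem:upper}
Suppose that all models of $Y$ violate the same defaults, or that $\I$ satisfies Language Independence. If $A\ent B\in\I(K)$, then $Y\models B$.
\end{lemma}
\begin{proof}
Fix a $\Sigma$-world $y\models Y$. For each $\Sigma$-world $x\models Y$, choose $\tau_x\in\Pi$ with $\tau_xV(y)=V(x)$. Define a permutation $\sigma$ of the $(\Sigma\cup\Gamma)$-worlds by
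\[
\sigma(x\wedge G_\pi)=x\wedge G_{\pi\tau_x}\qquad(x\models Y,\ \pi\in\Pi),
\]
leaving all other worlds fixed. It preserves the set of models of $Y\wedge G$ and that of $B$. Let $H^\sigma$ be an image of $H$ under $\sigma$. Corresponding defaults have the same rank. By Lemma \ref{lem:sym}(iii) and Language Independence,
\[
Y\wedge G\ent B\in\I(H^\sigma).
\]
Under the first hypothesis we take each $\tau_x$ to be the identity and $H^\sigma=H$, so that Language Independence is not needed.

For $x\models Y$, the world $x\wedge G_\rho$ is the image of $x\wedge G_{\rho\tau_x^{-1}}$. By (\ref{eq:viol}), the defaults of $H^\sigma$ that it violates are the images of the $h_d$ with $d\in\rho\tau_x^{-1}V(x)=\rho V(y)$. This set does not depend on $x$. Let
\[
H'=\Lambda\cup\Big\{\big[\,\rf(d),\ \textstyle\bigvee\{G_\rho\mid d\in\rho V(y)\}\,\big]\ \Big|\ d\in K\Big\}.
\]
By Lemma \ref{lem:ladder} and Locality, $Y\wedge G\ent B\in\I(H')$. But $H'$ and $G$ contain only atoms of $\Gamma$, and $G$ has finite rank in $H'$ because $y$ is feasible. Splitting gives $Y\ent B\in\I(\emptyset)$, that is, $Y\models B$.
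\hfill$\Box$
\end{proof}

\begin{proof}[of Theorem \ref{thm:main}(b)--(d)]
Part (d) is the second case of Lemma \ref{lem:upper}.

(b) By Proposition \ref{prop:sound} and part (a), we need only show that Repetition implies $\I(K)\subseteq\MP(K)$. Let $A\ent B\in\I(K)$, and let $y$ be a $<_K$-minimal model of $A$. By Repetition, $A\ent B\in\I(K^y)$. By Proposition \ref{prop:weights}, the first case of Lemma \ref{lem:upper} applies to $K^y$, and $y$ is a model of the corresponding formula $Y$. So $y\models B$. Hence $A\ent B\in\MP(K)$.

(c) Since $\LC(K)$ is rational, we need only show that Negation Rationality implies $\I=\LC$. By induction, this rule has the following consequence. If $E_1,\dots,E_n$ are pairwise incompatible, $n\geq1$, and $E_1\vee\dots\vee E_n\ent F$, then $E_j\ent F$ for some $j$.

Applied to Lemma \ref{lem:sym}(ii), this gives $A\wedge G_\pi\ent Y\in\I(H)$ for some $\pi$. So $A\ent Y\in\I(K)$ by Lemma \ref{lem:sym}(i). Thus $A\ent B\in\LC(K)$ implies $A\ent B\in\I(K)$.

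Conversely, let $A\ent B\in\I(K)$, so that $Y\wedge G\ent B\in\I(H)$. Partition the models of $Y\wedge G$ according to the set of defaults of $H$ that they violate. For one of the classes, with disjunction $Z$, we have $Z\ent B\in\I(H)$. As $Z$ decides every default of $H$, Corollary \ref{cor:decided} gives $Z\models B$. All the sets $V(x)$ with $x\models Y$ lie in a single orbit of $\Pi$. So by (\ref{eq:viol}), for every $x\models Y$ there is $\pi$ with $x\wedge G_\pi\models Z$. Since $B$ is over $\Sigma$, it follows that $Y\models B$, that is, $A\ent B\in\LC(K)$.
\hfill$\Box$
\end{proof}

Since $\MP\neq\LC$ (Example \ref{ex:student}), we also obtain an impossibility result.

\begin{corollary}\label{cor:imposs}
No inference operator satisfies Splitting, Locality, Repetition and Negation Rationality.
\end{corollary}

\subsection{The role of the postulates}

None of the three postulates that characterize the MP-closure can be dropped. The lexicographic closure satisfies all but Repetition, and the rational closure all but Splitting. For Locality, one might hope that it is enough to require the operator to extend the rational closure. This is false, even for part (a).

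\begin{example}\label{ex:noloc}
Obtain $K^-$ from $K$ by deleting each default $d$ for which some default of the same rank is violated by a strictly larger set of valuations. Let $\I(K)=\MP(K^-)$. The deletion leaves each $\tilde C_i$ unchanged up to equivalence, so it preserves ranks and $\RC(K)\subseteq\I(K)$. Repetition and Language Independence clearly hold.

Splitting holds as well. Let $K$ and $K'$ be satisfiable and share no atoms. A default of one of them can be deleted on account of a default of the other only if it is never violated. Such defaults do not affect the MP-closure, so $\I(K\cup K')=\MP(K^-\cup K'^-)$, and Proposition \ref{prop:sound} applies.

However, for $K=\{\top\ent a,\ \top\ent a\wedge b\}$, the conditional $\neg b\ent a$ is in $\MP(K)$ and not in $\I(K)$.
\end{example}

Language Independence cannot be omitted from part (d) either.

\begin{example}
Fix an atom $p$, and extend $<^{lex}_K$ as follows. Also prefer $x$ to $y$ when they differ only on $p$, $x\models p$, and they violate different sets of defaults with the same number of defaults of each rank. Two such additional steps cannot follow one another, so this is a strict partial order. It defines an inference operator, which satisfies Locality and, by the argument of Proposition \ref{prop:sound}, Splitting. From $K=\{\top\ent q\rightarrow p,\ \top\ent q\rightarrow\neg p\}$ it infers $q\ent p$, which is not in $\LC(K)$.
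\end{example}

\section{Infinite knowledge bases}\label{sec:infinite}

In this section $K$ has any cardinality. The language is any one with the classical Boolean connectives and a compact consequence relation, for instance the sentences of first-order logic. Worlds are maximal consistent sets of formulas. The sequence $C_\alpha$ is continued through the ordinals, with intersections at limits, as in \cite{LM92}. Its final value is $K_\infty$, and a rank is now an ordinal or $\infty$. The definitions of $\RC(K)$ and $\MR(K)$ are unchanged.

Let $S$ be a class of ordinals containing $0$. Write $D\prec_SD'$ iff $D\cap C_\alpha\subsetneq D'\cap C_\alpha$ for some $\alpha\in S$. This is a strict partial order: given witnesses for $D\prec_SD'$ and $D'\prec_SD''$, the larger one witnesses $D\prec_SD''$. On feasible worlds, let $x<_Sy$ iff $V(x)\prec_SV(y)$.

An \emph{$S$-basis} for $A$ is a set that is $\prec_S$-maximal among the $D$ with $K_\infty\subseteq D\subseteq K$ and $\tilde D\cup\{A\}$ consistent. Such a $D$ is an $S$-basis iff, for each $\alpha\in S$, the set $D\cap C_\alpha$ is a maximal subset of $C_\alpha$ consistent with $A$. Let $\MP_S(K)$ contain $A\ent B$ iff $\tilde D\cup\{A\}\models B$ for all $S$-bases $D$. When $S$ is the class of all ordinals, this is the definition of Section \ref{sec:prelim} read literally, and we write $\MP(K)$. We also define
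\[
\MP^*(K)=\bigcup\{\MP_S(K)\mid S\mbox{ finite}\}.
\]

\begin{theorem}[Arbitrary knowledge bases]\label{thm:infinite}
\begin{itemize}
\item[(a)] For every $S$, $A\ent B\in\MP_S(K)$ iff $B$ holds in all $<_S$-minimal feasible models of $A$. If $S$ is finite, then $<_S$ is smooth.
\item[(b)] $\MP^*(K)$ is a preferential consequence relation containing $K$, $\RC(K)$ and $\MR(K)$.
\item[(c)] If $\rf(A)$ is finite or $\infty$, then $\MP(K)$ and $\MP^*(K)$ contain the same conditionals with antecedent $A$. In particular, $\MP(K)$ is preferential if no formula has a transfinite ordinal as its rank.
\item[(d)] There is a countable propositional $K$, with no consistent formula of rank above $\omega$, for which $\MP(K)$ violates Cautious Monotonicity.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Note that $x<_Sy$ iff $K\setminus V(y)\prec_SK\setminus V(x)$. If $D$ is an $S$-basis and $x\models\tilde D\cup\{A\}$, then $D=K\setminus V(x)$ by maximality at $\alpha=0$, and so $x$ is minimal. Conversely, let $x$ be minimal. If $K\setminus V(x)\prec_SD$ for some $D\supseteq K_\infty$ consistent with $A$, then any model $z$ of $\tilde D\cup\{A\}$ has $z<_Sx$, which is impossible. So $K\setminus V(x)$ is an $S$-basis. Thus the minimal feasible models of $A$ are exactly the models of the sets $\tilde D\cup\{A\}$ with $D$ an $S$-basis.

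Let $S=\{\alpha_0<\dots<\alpha_n\}$, let $y$ be a feasible model of $A$ that is not minimal, and put $D=K\setminus V(y)$. Take the largest $j$ such that $D\cap C_{\alpha_j}$ is not a maximal subset of $C_{\alpha_j}$ consistent with $A$. By compactness and Zorn's lemma, extend it to a maximal such subset. Then extend the result in the same way within $C_{\alpha_{j-1}},\dots,C_{\alpha_0}$ in turn. We obtain an $S$-basis $D'$ with $D\prec_SD'$. Any model of $\tilde D'\cup\{A\}$ is minimal and lies below $y$.

(b) If $S\subseteq S'$, every $S'$-basis is an $S$-basis, so $\MP_S(K)\subseteq\MP_{S'}(K)$. By (a), $\MP^*(K)$ is then a directed union of preferential relations. It is preferential because each rule has finitely many premises.

If $\rf(A)=\infty$, there are no bases, and $A\ent\bot\in\MP^*(K)$. If $\rf(A)=\alpha\in S$, every $S$-basis includes $C_\alpha$. Hence $K\subseteq\RC(K)\subseteq\MP^*(K)$. As in the proof of Theorem \ref{thm:bounds}(a), a retained default belongs to every $S$-basis once its rank is in $S$ or is $\infty$. By compactness, each conditional of $\MR(K)$ depends on finitely many retained defaults, so it belongs to $\MP^*(K)$.

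(c) The case of rank $\infty$ is clear. If $\rf(A)=n$ and $S\supseteq\{0,\dots,n\}$, every $S$-basis includes $C_n$, so maximality at each $\alpha>n$ is automatic. Hence all these $S$, including the class of all ordinals, have the same bases for $A$.

(d) Let $Q_n=p_n\wedge\neg p_0\wedge\dots\wedge\neg p_{n-1}$ and $T_n=\neg g\wedge Q_n$, for $n<\omega$. Let $K$ contain, for each $n$, the defaults
\[
s_n=T_n\vee T_{n+1}\ent T_n,\qquad e_n=T_n\vee(g\wedge\neg Q_n)\ent T_n .
\]
By the proof of Lemma \ref{lem:ladder}, both have rank $n$, and $C_\omega=\emptyset$. Under $g$, each $\tilde s_n$ is true and $\tilde e_n$ is equivalent to $Q_n$. The $Q_n$ are pairwise incompatible, so $g$ has rank $\omega$.

A basis for $g$ would contain at most one $e_j$. Yet, by maximality within $C_n$, it would contain some $e_j$ with $j\geq n$, for every $n$. So $g$ has no basis, and both $g\ent Q_0$ and $g\ent\bot$ are in $\MP(K)$. On the other hand, $\{e_0,s_0,s_1,\dots\}$ is a basis for $g\wedge Q_0$. Hence $g\wedge Q_0\ent\bot\notin\MP(K)$.
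\hfill$\Box$
\end{proof}

\section{Comparison with related approaches}\label{sec:related}

\subsection{Relations with the multipreference semantics}

The MP-closure was introduced as an approximation of the multipreference semantics. We use the formulation of that semantics by simplified-enriched models in \cite[Section 6.1]{GG21}. Let $K$ be finite and satisfiable, over a finite set of atoms. A \emph{canonical ranked interpretation} $\M$ consists of a finite set $\mathcal W$ of feasible worlds, in which every feasible valuation occurs at least once, together with a ranking of $\mathcal W$ by consecutive integers starting from $0$.

The \emph{priority} of a default in $\M$ is the least level of a world satisfying its antecedent, or $\infty$ if there is none. Let $\prec^\M$ be the ordering $\prec$ of Definition \ref{def:order}, computed from priorities instead of ranks. We call $\M$ \emph{enriched} if it is a model of $K$ and $x$ lies strictly below $y$ whenever $V(x)\prec^\M V(y)$. The multipreference semantics accepts the conditionals true in all canonical enriched models whose ranking is pointwise minimal for the given $\mathcal W$. The interpretation $\FR(\M)$ ranks each world by its height in the order $V(x)\prec^\M V(y)$.

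Giordano and Gliozzi ask whether this semantics is rational, and whether it can be computed by iterating $\FR$. They also state that its models are fixed points of $\FR$ \cite[Proposition 17]{GG21}. It turns out that the two notions must be distinguished: both answers are positive for the fixed points and negative for the minimal models.

\begin{theorem}\label{thm:multi}
\begin{itemize}
\item[(a)] Let $C_k=K_\infty$. On each $\mathcal W$, the operator $\FR$ has exactly one fixed point, which is reached from any ranking in at most $k+1$ steps. It is an enriched model of $K$, and being ranked it defines a rational consequence relation.
\item[(b)] There is a $K$ for which the multipreference semantics violates Rational Monotonicity, and has a minimal model that is not a fixed point of $\FR$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Let $W_i$ be the set of worlds satisfying $\tilde C_i$, so that $W_k=\mathcal W$. Say that two rankings \emph{agree up to $i$} if they coincide on $W_i$ and both place $W_i$ strictly below its complement. Any two values of $\FR$ agree up to $0$, since the worlds of height $0$ are those that violate no default.

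Suppose $\M$ and $\M'$ agree up to $i$. A default has rank at most $i$ iff its antecedent holds somewhere in $W_i$. Such defaults therefore have the same priority in $\M$ and $\M'$, lower than that of every other default. The worlds in $W_{i+1}$ violate only such defaults, and each other world violates a default of rank above $i$. So the two induced orders coincide on $W_{i+1}$ and place it below its complement. Hence $\FR(\M)$ and $\FR(\M')$ agree up to $i+1$.

It follows that $(\FR)^{k+1}$ is constant, and its value is the unique fixed point. The fixed point places each $W_i$ below its complement, so it satisfies $\RC(K)$ and hence $K$. It is enriched because heights respect the order.

(b) Let $u,v,w,x,y$ be five of the eight worlds over three atoms, and let $K$ be:
\begin{quote}
1. $\top\ent\neg u$ \qquad 2. $\top\ent\neg(v\vee w)$ \qquad 3. $\top\ent\neg w$\\
4. $u\vee x\ent u$ \qquad 5. $w\vee y\ent w$
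\end{quote}
The five worlds violate $\{1\}$, $\{2\}$, $\{2,3\}$, $\{4\}$ and $\{5\}$, respectively. The other three violate nothing, and all eight are feasible. Put those three at level $0$, and consider the rankings
\[
\begin{array}{c|ccccc}
 & u & v & w & x & y\\ \hline
\M_1 & 1&1&2&3&4\\
\M_2 & 2&1&2&3&3
\end{array}
\]
In both, defaults 1--3 have priority $0$. Defaults 4 and 5 have priorities $1$ and $2$ in $\M_1$, and both have priority $2$ in $\M_2$. So both rankings are enriched models, and neither is pointwise below the other.

In any canonical enriched model, all occurrences of $u$ and $v$ have level at least $1$, and those of $w$ at least $2$. Defaults 4 and 5 then have positive priority, so all occurrences of $x$ and $y$ lie above those of $w$, at level at least $3$. If some occurrence of $u$ has level $1$, then default 4 has lower priority than default 5. In that case $y$ has level at least $4$, and the ranking is pointwise at least $\M_1$. Otherwise it is pointwise at least $\M_2$. So on each $\mathcal W$ the minimal models are exactly $\M_1$ and $\M_2$.

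Both satisfy $u\vee v\vee w\ent\neg w$. But $\M_1$ falsifies $u\vee v\vee w\ent\neg(u\vee w)$, and $\M_2$ falsifies $u\vee w\ent\neg w$. So Rational Monotonicity fails. Finally, $\FR(\M_2)$ gives $u$ level $1$, so $\M_2$ is not a fixed point.
\hfill$\Box$
\end{proof}
In this example the iteration ends at $\M_1$, which satisfies $x\vee y\ent x$, a conditional that the multipreference semantics does not accept. The argument for Proposition 17 of \cite{GG21} checks that $\FR(\M)$ respects the priorities of $\M$, whereas an enriched model must respect its own. Indeed, $\FR(\M_2)$ is not enriched.

\subsection{Relations with system W and with preference aggregation}

The comparison of sets of defaults by inclusion, level by level, goes back to Brewka's preferred subtheories \cite{Brewka89} and to Benferhat et al.\ \cite{BCDLP93}. Haldimann and Beierle \cite{HB23} approximate system W from below by closing the union of system Z and c-inference under the preferential rules, and find that the result is still strictly weaker. Theorem \ref{thm:bounds}(a) shows that, starting from the Minimal Relevant Closure, one reaches system W exactly. The device in Proposition \ref{prop:weights}, of weighting the defaults so as to favour one chosen world, appears in the comparison of system W with c-representations by Komo and Beierle \cite[Proposition 2]{KB20}. System W has been extended to infeasible worlds \cite{HBKM23} and to description logics \cite{CHM25}. We know of no earlier treatment with transfinite ranks. The counterexample in Theorem \ref{thm:infinite}(d) follows the pattern of Yablo's paradox \cite{Yablo93}.

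Lehmann \cite[Section 8]{Lehmann95} argues from an example that rationality calls for counting defaults, and he observes that counting is sensitive to repetitions. Theorem \ref{thm:main}(c) and Corollary \ref{cor:imposs} prove that, under Splitting and Locality, both features are unavoidable.

Theorem \ref{thm:main} is in the spirit of Arrow's theorem. The closest result we know is that of Andr\'eka, Ryan and Schobbens \cite{ARS02}, who show that independence, neutrality, unanimity and transitivity force preference relations to be combined by a priority rule. Here unanimity is not assumed, and the consequence relations are not assumed to come from an ordering of the valuations. The priority of higher ranks is derived from the requirement $K\subseteq\I(K)$.

\section{Conclusions}

The MP-closure is the weakest preferential inference operator satisfying Splitting and Locality, and the only one that also ignores repetitions. The lexicographic closure is the only rational one. The MP-closure can also be computed from either of its known bounds, by closing the Minimal Relevant Closure under the preferential rules or by intersecting lexicographic closures. Its semantic characterization holds without any finiteness assumption, although transfinite ranks require the modified construction $\MP^*$ if the closure is to remain preferential.

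Our axiomatic characterization concerns finite knowledge bases, and it takes the ranks of the rational closure as given. Example \ref{ex:noloc} shows that some postulate like Locality is needed. We leave open whether there is a natural one that does not mention ranks, and whether $\MP^*$ admits a similar characterization.

\end{document}
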